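\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}

\begin{document}

\begin{abstract}
We prove that for every prime field $K$ of characteristic other than $2$ and $3$ there is a projective plane, generated by five points, which is not a Moufang plane although each of its quadrangles generates a copy of $\PG(2,K)$. Thus the incidence theorems about four points do not imply the little Desargues theorem, which answers a question going back to Moufang's work of 1931--33. We further show that the hexagon condition does not even imply the little Reidemeister condition. Our planes come from a version of Marshall Hall's free completion in which a law is imposed on all quadrangles. Finally, we prove that the planes satisfying this law have the amalgamation property, and that one of them is non-Moufang with a collineation group transitive on ordered quadrangles.
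\end{abstract}

\title[Free constructions and the hexagon condition]{Free Constructions and the Hexagon Condition in Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Marshall Hall's free completion \cite{hall} turns a partial plane into a projective plane without creating any incidence that the axioms do not force. It is the model for a large family of existence proofs in geometry (see \cite{funk}), and the planes it produces are by now well understood. Siebenmann \cite{sieben} characterized the free planes by the way they are built, one element at a time, and Hyttinen and Paolini \cite{hp} proved that they all have the same stable first-order theory. This analysis was extended to generalized polygons by Ammer and Tent \cite{at}, and to many other rank $2$ geometries by Paolini and Quadrellaro \cite{pq}.

These results rest on the absence of confined configurations, so they concern planes in which no incidence theorem holds. In this paper we ask how much freedom survives when incidence theorems are imposed \emph{everywhere} in the plane. The step is like the one from free groups to Burnside groups, and the difficulty is similar: each instance of the law that we enforce creates new instances, whose consequences may clash with what has already been built.

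The first case of this problem is older than free planes. In \cite{moufang1} Moufang studied the net generated by four points, and reduced its incidence theorems to one special case of Desargues' theorem, called $D_8$ after its number of parameters. In \cite{moufang2} she showed that the theorem of the complete quadrangle $D_9$, which has one more parameter, yields coordinates in an alternative division ring (in characteristic other than $2$). The planes with such coordinates are the \emph{Moufang planes}, equivalently the planes satisfying the little Desargues theorem. This leaves the question whether the theorems about four points already force a plane to be Moufang; we refer to \cite{pickert} for the background. Related questions have positive answers for finite planes. Gleason \cite{gleason} proved that a finite plane is Desarguesian if all its quadrangles generate $\PG(2,2)$, and the same conclusion holds for finite planes satisfying the little Reidemeister condition \cite{gleason, kl}. To our knowledge the question for arbitrary planes has remained open.

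Given a prime field $K$, we call a projective plane a \emph{$K$-plane} if each of its quadrangles generates a subplane isomorphic to $\PG(2,K)$. A $K$-plane satisfies all the theorems about four points that are true over $K$. Our main result is:

\begin{theorem}[Main Theorem]\label{th_main}
Let $K = \mathbb{Q}$, or $K = \mathbb{F}_p$ with $p \geq 5$ prime. There is an infinite $K$-plane which is generated by five points and is not a Moufang plane.
\end{theorem}

The number five is of course optimal. The plane in question is built over Hall's configuration $\pi^5_0$, three collinear points and two further points, by a completion process that applies to a large class of configurations (the terminology is explained in Section~\ref{sec_state}). Here and below $K$ is as in Theorem~\ref{th_main}.

\begin{theorem}\label{th_embed}
Let $A$ be a linear space which contains a quadrangle, and in which every quadrilateral has at least two diagonals with exactly two points. Then $A$ embeds in a $K$-plane which is generated by $A$ and to which every automorphism of $A$ extends.
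\end{theorem}

The little Desargues theorem implies the little Reidemeister condition, which in turn implies the hexagon condition. From Theorem~\ref{th_embed} we infer that the second implication cannot be reversed:

\begin{corollary}[Main Corollary]\label{cor_hexagon}
There is a projective plane which satisfies the hexagon condition and not the little Reidemeister condition. That is, the additive loops of all its ternary rings are power-associative, but not all of them are groups.
\end{corollary}

We then show that the Moufang property is not recovered by adding the strongest natural symmetry assumption on quadrangles. For finite planes this assumption alone implies Desargues' theorem \cite{ow}.

\begin{theorem}\label{th_amalgam}
Any two $K$-planes can be amalgamated over a common subplane within the class of $K$-planes. Furthermore, there is a countable non-Moufang $K$-plane whose collineation group is transitive on ordered quadrangles.
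\end{theorem}

The construction proceeds in rounds. In each round we let all pairs of lines meet, as Hall does, and at the same time we glue a copy of $\PG(2,K)$ onto every quadrangle that already has two diagonal points. The whole problem is to show that this comes in time: a round might build so much of the net of some other quadrangle that it no longer fits into $\PG(2,K)$. We prove that such a net never has more than seven points. For this we isolate three conditions on the way in which the unfinished nets overlap (Definition~\ref{def_tame}), and show that they reproduce themselves from one round to the next.

The method of analysing a configuration through the few older elements incident with each new one is that of \cite{hall, sieben, hp}. The passage from amalgamation to transitivity is standard, and was used for projective planes by Kegel and Schleiermacher \cite{ks}; see also \cite{ck}. In those papers no law is imposed on the planes. Our argument does not cover $K = \mathbb{F}_3$ or $K = \mathbb{F}_2$, so it leaves open whether Gleason's theorem has an infinite counterexample, and it says nothing about finite planes.

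In Section~\ref{sec_state} we fix the terminology and recall the classical facts that we need. In Section~\ref{sec_frames} we introduce frames and tame spaces. In Section~\ref{sec_round} we define one round of the construction, and in Section~\ref{sec_tame} we prove that it preserves tameness. In Section~\ref{sec_completion} we prove Theorems~\ref{th_main} and~\ref{th_embed} and Corollary~\ref{cor_hexagon}, and in Section~\ref{sec_amalgam} we prove Theorem~\ref{th_amalgam}.

\section{State of the Art}\label{sec_state}

\begin{definition}
A \emph{linear space} is a set $A$ of points with a family of subsets of size at least two, called lines, such that any two distinct points $a, b$ lie on exactly one line $ab$.
\begin{enumerate}[(1)]
\item A line is \emph{short} if it has two points, and \emph{long} otherwise. A \emph{gap} is an unordered pair of disjoint lines.
\item For $X \subseteq A$, an \emph{$X$-line} is a line containing at least two points of $X$, and a \emph{gap of $X$} is a gap of $A$ consisting of two $X$-lines.
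\item $X$ is \emph{closed} if it contains every point of $A$ lying on two distinct $X$-lines. The set \emph{generated} by $X$ is the least closed set containing $X$.
\end{enumerate}
Subsets are linear spaces with the induced lines, and embeddings preserve both collinearity and non-collinearity.
\end{definition}

\begin{definition}
Let $A$ be a linear space.
\begin{enumerate}[(1)]
\item A \emph{quadrangle} is a set of four points $a, b, c, d$, its \emph{vertices}, no three of which are collinear. The six lines joining them are its \emph{sides}. The points $ab \cap cd$, $ac \cap bd$, $ad \cap bc$, when they exist, are its \emph{diagonal points}. A line joining two diagonal points is a \emph{diagonal line}, and it is \emph{opposite} to the third diagonal point.
\item A \emph{quadrilateral} is a set of six distinct points, its \emph{vertices}, which are the pairwise intersections of four lines, its \emph{sides}. The three lines joining two vertices not on a common side are its \emph{diagonals}.
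\item $A$ is a \emph{projective plane} if it contains a quadrangle and has no gaps.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs_quad}
\begin{enumerate}[(1)]
\item A quadrangle together with two diagonal points is a quadrilateral. Its diagonals are the line joining these two points and the remaining pair of opposite sides.
\item Each side of a quadrilateral contains one vertex from each diagonal. The four vertices on any two diagonals form a quadrangle, of which the other two vertices are diagonal points.
\item Let $D, D'$ be two diagonals of a quadrilateral $P$, and let $v$ be a vertex on the third. Then $P$ is determined by $v$, $D'$ and its two vertices $w_1, w_2$ on $D$. In fact, the other vertices are $w'_i = vw_i \cap D'$ ($i=1,2$) and $w_1w'_2 \cap w_2w'_1$.
\end{enumerate}
\end{observation}

\begin{convention}
From now on $K$ is a prime field of characteristic other than $2$ and $3$, and $\Pi = \PG(2,K)$.
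\end{convention}

The following facts are classical, see e.g.\ \cite{pickert}.

\begin{fact}\label{fact_prime}
Every quadrangle of $\Pi$ generates $\Pi$. Given two ordered quadrangles of $\Pi$, exactly one collineation maps the first to the second.
\end{fact}

\begin{fact}\label{fact_harmonic}
In a Moufang plane, let $a,b,c,d$ and $a,b,c',d'$ be quadrangles with the same diagonal point $e = ab \cap cd = ab \cap c'd'$. Then their diagonal lines opposite to $e$ meet $ab$ in the same point.
\end{fact}

\begin{fact}\label{fact_webs}
Let $p_1, p_2, p_3$ be distinct points on a line $\ell$ of a projective plane. Concurrency of lines other than $\ell$ through $p_1, p_2, p_3$ defines a quasigroup. Each point $o \notin \ell$ determines an isotopic loop on $op_3 - \{p_3\}$ with identity $o$, and these loops are the additive loops of the ternary rings of the plane. The hexagon condition holds iff all of them are power-associative, and the little Reidemeister condition holds iff all of them are groups.
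\end{fact}

\section{Frames and Tame Spaces}\label{sec_frames}

\begin{definition}
A \emph{block} of a linear space is a subset isomorphic to $\Pi$. A set of points is \emph{loose} if it is not contained in a block.
\end{definition}

\begin{convention}
If $B$ is a block, then every $B$-line is long, and any two $B$-lines meet in a point of $B$. In particular $B$ is closed. We use this constantly, without further mention. By Fact~\ref{fact_prime}, a projective plane is a $K$-plane iff it has no loose quadrangle.
\end{convention}

\begin{definition}\label{def_tame}
A \emph{hexad} is a closed loose quadrilateral. A \emph{heptad} is a set of seven points consisting of a loose quadrangle and three diagonal points; its vertices, sides, diagonal points and diagonal lines are those of the quadrangle. A \emph{frame} is a hexad or a heptad. A linear space is \emph{tame} if it satisfies the following.
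\begin{enumerate}[(T1)]
\item Every heptad is closed, and its diagonal points are not collinear.
\item If two distinct frames have a common gap $\{L, M\}$, then all their common points lie in $L \cup M$.
\item If a heptad $Y$ has a common gap with another frame $X$, then $X$ is a hexad, and exactly one diagonal line of $Y$ is an $X$-line.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem_frames}
Suppose that (T1) holds.
\begin{enumerate}[(1)]
\item Every loose quadrilateral generates a frame. It is a hexad if no two of its diagonals meet, and otherwise it generates a heptad, by Observation~\ref{obs_quad}(2).
\item The gaps of a hexad are its pairs of diagonals. A gap of a heptad consists of a diagonal line and a side through the opposite diagonal point.
\item Hence every gap $\{L,M\}$ of a frame $X$ consists of two diagonals of a loose quadrilateral $P$ which generates $X$. The points of $X$ outside $L \cup M$ are the two vertices of $P$ on its third diagonal.
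\end{enumerate}
\end{remark}

\begin{lemma}\label{lemma_start}
A linear space in which every loose quadrilateral has at least two short diagonals is tame.
\end{lemma}

\begin{proof}
Removing a diagonal point from a heptad leaves a loose quadrilateral with two long diagonals. So there are no heptads, and only (T2) has to be checked. If two hexads have a common gap, then one line of the gap is short, and so they have the same vertices on it. If they also share a point off the gap, then they are equal by Observation~\ref{obs_quad}(3).
\end{proof}

\begin{notation}\label{not_coord}
Let $X$ be a frame of a space satisfying (T1). We embed $X$ in $\Pi$ as follows.
\begin{enumerate}[(1)]
\item A hexad has diagonals $x_i = 0$ and sides $x_1 \pm x_2 \pm x_3 = 0$.
\item A heptad has vertices $(1, \pm 1, \pm 1)$, diagonal lines $x_i = 0$ and sides $x_i = \pm x_j$.
\end{enumerate}
By Fact~\ref{fact_prime}, any two embeddings of $X$ in $\Pi$ differ by a unique collineation. A point of $\Pi - X$ is a \emph{crossing} if it lies on at least two $X$-lines, and it is \emph{deep} otherwise. A line of $\Pi$ which is not an $X$-line is a \emph{cevian} if it has exactly two non-deep points, one in $X$ and one a crossing. It is \emph{harmonic} if it has exactly three non-deep points, all of them crossings.
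\end{notation}

\begin{lemma}\label{lemma_coord}
Let $X \subseteq \Pi$ be as in Notation~\ref{not_coord}.
\begin{enumerate}[(1)]
\item Every crossing lies on exactly two $X$-lines. If $X$ is a heptad, then each side contains one crossing and each diagonal line contains two.
\item A line which is not an $X$-line and contains two non-deep points is a cevian or is harmonic. Harmonic lines occur only if $X$ is a heptad.
\item The crossings on a harmonic line are $t_i = D_i \cap s_i$ ($i = 1,2,3$), where $D_1, D_2, D_3$ are the diagonal lines and $s_i$ is a side through the diagonal point opposite to $D_i$. The sides $s_1, s_2, s_3$ meet pairwise in three distinct vertices.
\item If $X$ is a hexad, a deep point on an $X$-line lies on at most one cevian.
\item Let $X$ be a heptad and $p$ a diagonal point. Let $u, u'$ be the crossings on a diagonal line through $p$, and $q, q'$ the vertices on a side through $p$. If $uq$ and $u'q'$ are not $X$-lines, then they meet on the diagonal line opposite to $p$.
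\end{enumerate}
\end{lemma}

\begin{proof}
Both configurations are invariant under permutations and sign changes of the coordinates.

For a hexad, the crossings are $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, and any two of them lie on a diagonal. The remaining lines through two non-deep points are the lines $x_i = \pm x_j$, and they are cevians. Two of them meet in a crossing or in a point $(1, \pm 1, \pm 1)$. The latter lies on no $X$-line, since $3 \neq 0$.

For a heptad, the crossings are the six points with one coordinate $0$ and the others $\pm 1$. This gives (1). A crossing and a diagonal point always lie on an $X$-line. Up to symmetry, a crossing and a vertex not on a common $X$-line are $(0,1,1)$ and $(1,1,-1)$. They span the line $2x_1 - x_2 + x_3 = 0$, which has no other non-deep point, since $6 \neq 0$. Up to symmetry, two crossings not on a common $X$-line span the line $x_1 + x_2 + x_3 = 0$. Its non-deep points are the three crossings on the sides $x_i = -x_j$, and these sides meet pairwise in $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$.

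Finally, in (5) we may take $p = (1,0,0)$, $u = (1,1,0)$, $u' = (1,-1,0)$ and the side $x_2 = x_3$. Then $q = (-1,1,1)$, $q' = (1,1,1)$, and $uq \cap u'q' = (0,2,1)$.
\end{proof}

\section{One Round of the Construction}\label{sec_round}

\begin{construction}\label{constr}
Let $A$ be a tame linear space. For every frame $X$ of $A$ let $B_X \supseteq X$ be a copy of $\Pi$ as in Notation~\ref{not_coord}. The points of $A^+$ are:
\begin{enumerate}[(1)]
\item the points of $A$, called \emph{old};
\item one point $c(L,M)$ for every gap $\{L,M\}$ of $A$, called a \emph{crossing};
\item the deep points of the planes $B_X$, taken to be distinct for distinct $X$.
\end{enumerate}
Since $X$ is closed, the two $X$-lines through a crossing of $B_X$ form a gap $\{L,M\}$ of $A$. We identify this crossing with $c(L,M)$. Thus $B_X \subseteq A^+$. The lines of $A^+$ are:
\begin{enumerate}[(a)]
\item for every line $L$ of $A$, the set $L^+$ consisting of $L$, of all crossings $c(L,M)$, and of the deep points on $L$ in those $B_X$ for which $L$ is an $X$-line;
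\item the lines of the planes $B_X$ which are not $X$-lines;
\item the pairs of points not contained in a set of type (a) or (b).
\end{enumerate}
Lines of type (a) are \emph{old}, and the others are \emph{new}. The sets $B_X$ are the \emph{new blocks}. They are of \emph{hexad type} or \emph{heptad type}, according to $X$.
\end{construction}

\begin{lemma}\label{lemma_linear}
$A^+$ is a linear space, the inclusion of $A$ is an embedding, and each $B_X$ is a block of $A^+$.
\end{lemma}

\begin{proof}
We show that two distinct sets of type (a) or (b) share at most one point. An old point lies in $L^+$ iff it lies on $L$. The crossing $c(L,M)$ lies only in $L^+$ and $M^+$, and a deep point lies in at most one set of type (a). So, for $L \neq M$, the sets $L^+$ and $M^+$ share exactly one point, namely $L \cap M$ or $c(L,M)$.

If $L$ is an $X$-line, then $L^+ \cap B_X$ is the corresponding line of $B_X$, by Lemma~\ref{lemma_coord}(1). Otherwise $L^+ \cap B_X = L \cap X$ has at most one point. In both cases $L^+$ shares at most one point with a line of type (b) in $B_X$.

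Finally, suppose that lines $\ell \subseteq B_X$ and $\ell' \subseteq B_{X'}$ of type (b) share two points, where $X \neq X'$. These points are not deep, and they are not both old. So one of them is a crossing $c(L,M)$, and $\{L,M\}$ is a common gap of $X$ and $X'$. The other one is not in $L^+ \cup M^+$. If it is old, this contradicts (T2). If it is a crossing, then $\ell$ is harmonic, so $X$ is a heptad and two of its diagonal lines are $X'$-lines. This contradicts (T3).

The remaining assertions follow from the descriptions of $L^+ \cap A$ and $L^+ \cap B_X$.
\end{proof}

\begin{lemma}\label{lemma_props}
The following hold in $A^+$.
\begin{enumerate}[(P1)]
\item Any two old lines meet, and a line with two old points is old. A crossing lies on exactly two old lines, and these are $B$-lines for every new block $B$ containing it.
\item A deep point lies in exactly one new block $B$ and on at most one old line. Every long line through it is a $B$-line.
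\item A long new line is contained in a new block $B$, and is not a $B'$-line for any other new block $B'$. If it has two non-deep points, then it is a cevian or a harmonic line of $B$.
\item No crossing lies in two new blocks of heptad type.
\item Let $t_i = D_i \cap s_i$ ($i=1,2,3$) be the crossings on a harmonic line of the new block $B$, as in Lemma~\ref{lemma_coord}(3). Let $\ell$ be a long line through $t_i$ which is not a $B$-line. Then $\ell$ has at most one non-deep point besides $t_i$. Furthermore, if $j \neq i$ and a long line through $t_j$ meets $\ell$ in a deep point, then this line is $s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (P1)--(P3) follow from the construction and Lemmas~\ref{lemma_coord} and~\ref{lemma_linear}, and (P4) follows from (T3). Concerning (P5), the line $\ell$ is new by (P1), so it is contained in a new block $B' \neq B$. By (P4), $B'$ is of hexad type and has no harmonic lines, which gives the first assertion.

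Now let $m$ be a long line through $t_j$ and a deep point of $\ell$. By (P2), $m$ is a $B'$-line. If $m$ were new, then $t_j \in B'$, and the harmonic line $t_it_j$ would be a $B'$-line, contradicting (P3). So $m$ is $D_j$ or $s_j$. The frames of $B$ and $B'$ have the common gap $\{D_i, s_i\}$, so (T3) excludes $m = D_j$.
\end{proof}

\section{Preservation of Tameness}\label{sec_tame}

\begin{context}
In this section $A$ is tame, and all points, lines and frames are those of $A^+$, unless we say otherwise. The letters $B, B', B''$ denote new blocks. Sides of quadrilaterals and of heptads are long, so (P2) and (P3) apply to them.
\end{context}

\begin{lemma}\label{lemma_diag}
If a diagonal $D$ of a loose quadrilateral is long and new, then neither vertex on $D$ is deep.
\end{lemma}

\begin{proof}
Let $D \subseteq B$, let $w_1, w_2$ be the vertices on $D$, and suppose that $w_1$ is deep. Both sides through $w_1$ are $B$-lines, and one of them is new, hence contained in $B$. Each side through $w_2$ joins $w_2$ to a point of this side, and so is a $B$-line as well. Thus all six vertices are in $B$, a contradiction.
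\end{proof}

\begin{lemma}\label{lemma_sides}
Let $Y$ be a heptad.
\begin{enumerate}[(1)]
\item No vertex of $Y$ is deep.
\item If a side is new and contained in $B$, then the diagonal point on it is deep, and the opposite side is an old $B$-line. Conversely, every deep diagonal point lies on a new side.
\item A vertex which is a crossing lies on at least two new sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the vertices be $a,b,c,d$, and let $e = ab \cap cd$, $f = ac \cap bd$, $g = ad \cap bc$.

(1) Suppose that $a$ is a deep point of $B$. Then two sides through $a$, say $ab$ and $ac$, are new and contained in $B$. Hence $b, c, e, f \in B$, and so $d = ec \cap fb \in B$. This contradicts looseness.

(2) Let $ab \subseteq B$ be new, and suppose that $e$ is not deep. Then $ab$ is harmonic, with crossings $a = t_1$, $b = t_2$, $e = t_3$ as in (P5). The side $cd$ passes through $t_3$ and two further non-deep points, so it is a $B$-line by (P5). Not both $c$ and $d$ are in $B$; say $d \notin B$. Then $ad$ and $bd$ are not $B$-lines, since they meet $cd$ in $d$. By (P5), the points $g \in ad$ and $f \in bd$ are deep, and $bc = s_2$, $ac = s_1$. So $c = s_1 \cap s_2$, which lies neither on $s_3$ nor on $D_3$, by Lemma~\ref{lemma_coord}(3). Hence the $B$-line $cd = ct_3$ is new, and so $d \in B$, a contradiction.

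Thus $e$ is deep, and $cd$ is a $B$-line by (P2). It is old, as otherwise all four vertices would be in $B$. The converse holds because a deep point lies on at most one old line.

(3) Let $a$ be a crossing. By (P1) some side through $a$ is new, say $ab \subseteq B$. If $ac$ and $ad$ were both old, they would be $B$-lines by (P1). By (2) they would meet the $B$-line $cd$ in points $c, d \in B$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma_kinds}
Every heptad $Y$ is of exactly one of the following two kinds.
\begin{enumerate}[(I)]
\item All sides are old, no diagonal point is deep, and at least two diagonal points are crossings.
\item At least two diagonal points are deep.
\end{enumerate}
All diagonal lines of $Y$ are new. If one of them is long, then $Y$ is of kind (I), the line is a cevian of some $B$ joining an old diagonal point to a crossing, and no side through the third diagonal point is a $B$-line.
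\end{lemma}

\begin{proof}
We keep the notation of the previous proof.

\underline{Case 1}. All sides are old.

The vertices lie on three old lines, so they are old. The diagonal points lie on two old lines, so they are not deep. If two of them were old, then together with the vertices they would form a loose quadrilateral of $A$. By Remark~\ref{rem_frames}(1) it would lie in a frame $X$ of $A$, hence in the block $B_X$. So $Y$ is of kind (I).

Every diagonal line passes through a crossing; consider $ef$, where $f$ is a crossing. The old lines through $f$ are $ac$ and $bd$, so $ef$ is new. Suppose that it is long, and contained in $B$. Then $ac$ and $bd$ are $B$-lines. If $e$ were a crossing, then $ab$ and $cd$ would be $B$-lines too, and all vertices would be in $B$. So $e$ is old and $ef$ is a cevian. If $ad$ were a $B$-line, then $a, d \in B$, and so $b = ae \cap df$ and $c = af \cap de$ would be in $B$. Thus $ad$ is not a $B$-line, and by symmetry neither is $bc$.

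\underline{Case 2}. Some side is new.

This side has at most one old point, so one of its vertices is a crossing. By Lemma~\ref{lemma_sides}, this vertex lies on two new sides, and the diagonal points on these are deep. So $Y$ is of kind (II).

Every diagonal line passes through a deep point; consider $ef$, where $e$ is deep, $ab \subseteq B$ is new and $cd$ is an old $B$-line. The only old line through $e$ is $cd$, so $ef$ is new. If it were long, it would be contained in $B$. Then $ac = af$ and $bd = bf$ would be $B$-lines, meeting $cd$ in points $c, d \in B$. Hence $ef$ is short.
\end{proof}

\begin{corollary}\label{cor_T1}
$A^+$ satisfies (T1). Furthermore, if a diagonal line $D$ of a heptad $Y$ is a diagonal of a loose quadrilateral $P$, then the vertices of $P$ on $D$ are the two diagonal points of $Y$ on $D$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma_kinds}, some diagonal line of a heptad is short, so the diagonal points are not collinear. The heptad is closed unless a diagonal line meets a side through the opposite diagonal point. Such a diagonal line would be long, hence a cevian of some $B$, and the intersection point would be a deep point of $B$. By (P2) the side would be a $B$-line, contradicting Lemma~\ref{lemma_kinds}.

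The last assertion is clear if $D$ is short. If $D$ is long, then the two diagonal points are its only non-deep points, and we apply Lemma~\ref{lemma_diag}.
\end{proof}

From now on Remark~\ref{rem_frames} is available in $A^+$.

\begin{proposition}\label{prop_T2}
$A^+$ satisfies (T2).
\end{proposition}

\begin{proof}
Suppose not. By Remark~\ref{rem_frames}(3), there are distinct loose quadrilaterals with two common disjoint diagonals $D, D'$ and a common vertex $v \notin D \cup D'$. Since old lines meet, we may assume that $D$ is new. By Observation~\ref{obs_quad}(3), the two quadrilaterals have different pairs of vertices on $D$. So $D$ is long, and it has at least three non-deep points, by Lemma~\ref{lemma_diag}.

Hence $D$ is a harmonic line of some $B$. We can label its crossings $t_i = D_i \cap s_i$ so that the first quadrilateral has vertices $t_1, t_2$ and the second has vertices $t_1, t_3$. Let $T_i = vt_i$ and $w_i = T_i \cap D'$. For $j = 2,3$, the sides of the quadrilateral containing $t_j$ are
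$$T_1, \quad T_j, \quad t_1w_j, \quad t_jw_1.$$
The points $w_1, w_2, w_3$ are distinct, so $D'$ is long.

We claim that none of $v, w_1, w_2, w_3$ is deep. If $v$ is a deep point of $B'$, then two of the lines $T_i$ are new and contained in $B'$. Then $D$ and $D'$ are $B'$-lines, and so they meet, which is absurd. If $w_i$ is a deep point of $B'$, then $D'$ is old, by Lemma~\ref{lemma_diag}. So in a quadrilateral containing $w_i$ both sides through $w_i$ are new. They are contained in $B'$, and hence so is the quadrilateral. This proves the claim.

By the claim and (P5), each $T_i$ is a $B$-line. Now let $\{i,j\}$ be $\{1,2\}$ or $\{1,3\}$. We show:
\begin{equation}\label{star}\tag{$\star$}
\text{if } w_j \notin B, \text{ then } t_jw_i = s_j.
\end{equation}
In fact, the side $t_iw_j$ is not a $B$-line, since it meets $T_j$ in $w_j$. By (P5), its third vertex $t_iw_j \cap t_jw_i$ is deep, and so $t_jw_i = s_j$, again by (P5).

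\underline{Case 1}. $w_1 \notin B$.

By (\ref{star}) we have $t_1w_2 = s_1 = t_1w_3$. So $s_1 = D'$ and $t_1 \in D \cap D'$, a contradiction.

\underline{Case 2}. $w_1 \in B$.

As $D'$ misses $D$, it is not a $B$-line, and so $w_2, w_3 \notin B$. By (\ref{star}) we have $t_2w_1 = s_2$ and $t_3w_1 = s_3$, that is, $w_1 = s_2 \cap s_3$. For $j = 2,3$, the $B$-line $T_j$ is not contained in $B$, so it is old. It passes through $t_j$ and differs from the side $t_jw_1 = s_j$, so $T_j = D_j$. Hence $v = D_2 \cap D_3$ is the diagonal point opposite to $D_1$ in the frame of $B$, and $T_1 = vt_1 = s_1$. But then $s_1$ passes through $w_1 = s_2 \cap s_3$, contradicting Lemma~\ref{lemma_coord}(3).
\end{proof}

\begin{proposition}\label{prop_heptads}
Two distinct heptads have no common gap.
\end{proposition}

\begin{proof}
Suppose that $Y \neq Y'$ have the common gap $\{D, s\}$, where $D$ is a diagonal line of $Y$ and $s$ is a side of $Y$. If $D$ is a side of $Y'$, then it is long, so $Y$ is of kind (I) and $s$ is old. But then $s$ is a diagonal line of $Y'$, hence new. So $D$ is a diagonal line of $Y'$ and $s$ is a side of $Y'$. By Corollary~\ref{cor_T1}, the two heptads have the same diagonal points $t, t'$ on $D$.

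Let $p, q$ be the vertices of $Y$ on $s$, and $p', q'$ those of $Y'$. The points $t, t', p, q$ generate $Y$, and likewise for $Y'$, so $\{p,q\} \neq \{p',q'\}$. If neither $t$ nor $t'$ is deep, then both heptads are of kind (I), and one of $t, t'$ is a crossing. The two old lines through it are sides of both heptads, and so $\{p,q\} = \{p',q'\}$, a contradiction.

Thus we may assume that $t$ is a deep point of some $B$. By Lemma~\ref{lemma_sides}(2), the unique old line through $t$ is a side of both heptads. So we may assume that this line is $tp$, that $p = p'$, and that $tq$ and $tq'$ are distinct new lines contained in $B$. The other vertices of $Y$ and $Y'$ are, respectively,
$$u = tq \cap t'p, \quad z = tp \cap t'q \qquad \text{and} \qquad u' = tq' \cap t'p, \quad z' = tp \cap t'q'.$$
Since $q, q', u, u' \in B$, the lines $s$ and $t'p$ are $B$-lines. Hence $p \in B$, and so $z \notin B$, because $Y$ is loose. If $s$ or $t'p$ were new, then the opposite side of $Y$ would be a $B$-line, by Lemma~\ref{lemma_sides}(2), and it would meet $tp$ in $z \notin B$. So $s$, $tp$ and $t'p$ are all old, and $p$ is old.

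The deep point $t$ lies on an old line and on the two new lines $qu$ and $q'u'$, each of which has two non-deep points. By Lemma~\ref{lemma_coord}(2) and (4), $B$ is of heptad type.

\underline{Case 1}. $t'$ is a deep point of some $B'$.

The old line through $t'$ is $t'p$, so the side $qz$ is new and contained in $B'$. In particular $B' \neq B$. The argument just given for $t$ shows that $B'$ is of heptad type too. By (P4), the point $q \in B \cap B'$ is not a crossing, so it is old. Since $qu$ and $qz$ are new, $u$ and $z$ are crossings. The side $up$ is old, so $uz$ is new, by Lemma~\ref{lemma_sides}(3). As it contains two crossings, $uz$ is a harmonic line of a block $B''$ of heptad type. Now $B'' \neq B$ because $z \notin B$, and the crossing $u \in B \cap B''$ contradicts (P4).

\underline{Case 2}. $t'$ is not deep.

By Lemma~\ref{lemma_sides}(2), the sides $qz$ and $q'z'$ are old. So each of $q, q'$ lies on only one new side of its heptad, and is old by Lemma~\ref{lemma_sides}(3). Hence $u, u'$ are two crossings of $B$ on the old line $t'p$. Let $X$ be the frame of $A$ with $B = B_X$. Then $t'p$ is a diagonal line of $X$, by Lemma~\ref{lemma_coord}(1), and so $p$ is a diagonal point of $X$. The line $s$ contains the three points $p, q, q'$ of $X$, so it is a side of $X$ with vertices $q, q'$. By Lemma~\ref{lemma_coord}(5), the point $t = uq \cap u'q'$ lies on the diagonal line of $X$ opposite to $p$. It also lies on the old line $tp$, and this contradicts (P2).
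\end{proof}

\begin{theorem}\label{th_tame}
If $A$ is tame, then $A^+$ is tame.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor_T1} and Propositions~\ref{prop_T2} and~\ref{prop_heptads}, only the last clause of (T3) remains. Let a heptad $Y$ and a hexad $X$ have the common gap $\{D,s\}$, where $D$ is a diagonal line of $Y$. Suppose that another diagonal line $E$ of $Y$ is an $X$-line. Since $E$ meets $D$, it is a side of $X$, hence long. By Lemma~\ref{lemma_kinds}, $E = ef$ is a cevian of some $B$, where $e$ and $f$ are diagonal points of $Y$, with $e$ old and $f$ a crossing. The third diagonal point $g$ of $Y$ is a crossing, and $g \notin B$ because $fg$ is short.

Now $g \in D$, so $g$ is a vertex of $X$, by Corollary~\ref{cor_T1}. The side $E$ of $X$ meets $D$ and $s$ in the vertices $e$ and $f$, in some order. Its third vertex $y$ is therefore a deep point of $B$. The other side of $X$ through $y$ is a $B$-line, and it passes through the vertex on $D$ which is not on $E$, namely $g$. As $g \notin B$, this line is old, and so it is one of the two sides of $Y$ through $g$. This contradicts Lemma~\ref{lemma_kinds}.
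\end{proof}

\section{The Free $K$-Completion}\label{sec_completion}

\begin{definition}
Let $A$ be a tame linear space. By Theorem~\ref{th_tame} we can define $A_0 = A$ and $A_{n+1} = A_n^+$. The \emph{free $K$-completion} of $A$ is $F_K(A) = \bigcup_{n < \omega} A_n$.
\end{definition}

\begin{proposition}\label{prop_completion}
If $A$ is tame and contains a quadrangle, then $F_K(A)$ is a $K$-plane generated by $A$. It is countable if $A$ is, and every automorphism of $A$ extends to it.
\end{proposition}

\begin{proof}
Any two lines of $A_n$ meet in $A_{n+1}$, so $F_K(A)$ is a projective plane. A quadrangle of $A_n$ has three diagonal points in $A_{n+1}$. There it lies in a block or in a heptad, and so it lies in a block of $A_{n+2}$. Hence $F_K(A)$ is a $K$-plane.

Crossings are intersections of old lines, and $B_X$ is generated by $X$, so $A$ generates $F_K(A)$. Countability is clear. An automorphism of $A_n$ permutes its gaps and its frames. By Fact~\ref{fact_prime}, each isomorphism $X \to X'$ between frames extends uniquely to an isomorphism $B_X \to B_{X'}$, and this extension maps the crossing of a gap to the crossing of its image. So the automorphism extends to $A_{n+1}$.
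\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_embed}]
Combine Lemma~\ref{lemma_start} and Proposition~\ref{prop_completion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $A = \{a,b,c,d,d'\}$, with $\{c,d,d'\}$ as its only long line. There are no quadrilaterals in $A$, so $A$ is tame, and $F = F_K(A)$ is a $K$-plane generated by five points. The space $A_1$ has no new blocks, and it contains the distinct crossings
$$e = ab \cap cd, \quad f = ac \cap bd, \quad g = ad \cap bc, \quad f' = ac \cap bd', \quad g' = ad' \cap bc.$$
In $A_1$ the lines $fg$ and $f'g'$ are short, distinct, and disjoint from $ab$. So in $A_2$ they meet $ab$ in two distinct crossings. The quadrangles $a,b,c,d$ and $a,b,c,d'$ have the common diagonal point $e$. By Fact~\ref{fact_harmonic}, $F$ is not a Moufang plane.

Suppose that $F$ is finite, and let $n$ be such that $A_n \neq A_{n+1} = F$. Then $A_n$ has a gap, since every frame has one, and so $A_{n+1}$ has a crossing. This point lies on only two old lines, hence also on a new line. All lines of $F$ are long, so by (P3) this line is contained in a block $B$. Then $F$ and $B$ are finite planes of the same order, and so $F = B$ is Desarguesian, a contradiction.
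\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_hexagon}]
We first show that every $K$-plane satisfies the hexagon condition. Let $p_1, p_2, p_3, o$ be as in Fact~\ref{fact_webs}, and let $x \neq o$ be an element of the corresponding loop. The quadrangle $o, x, p_1, p_2$ generates a block, which contains $p_3$. So $x$ lies in a subloop isomorphic to $(K,+)$, and the loop is power-associative.

Next, let $A$ have three lines $m_1, m_2, m_3$ through a point $v$, whose other points are, respectively, $x_1, \dots, x_4$, and $y_1, \dots, y_4$, and $z_1, \dots, z_5$. Let the remaining long lines be the eight transversals
$$\begin{array}{llll}
x_1y_1z_1, & x_1y_2z_2, & x_2y_1z_3, & x_2y_2z_4, \\
x_3y_3z_1, & x_3y_4z_2, & x_4y_3z_3, & x_4y_4z_5.
\end{array}$$
The intersection graph of the transversals is a cube with one edge removed, so no three of them meet pairwise. Hence the sides of any quadrilateral are two of the lines $m_i$ and two transversals meeting on the third. Two of its diagonals join a point of one transversal to a point of the other on a different $m_i$. These diagonals are short, since no third transversal meets both. By Theorem~\ref{th_embed}, $A$ embeds in a $K$-plane $M$.

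Since $\Pi$ is self-dual, the dual of $M$ is a $K$-plane too. In it $m_1, m_2, m_3$ are collinear points, and their quasigroup satisfies $x_i \cdot y_j = z_k$ for each of the eight transversals. In an isotope of a group, the first seven of these equations imply $x_4 \cdot y_4 = z_4$. As $z_4 \neq z_5$, the little Reidemeister condition fails.
\end{proof}

\section{Amalgamation and Homogeneity}\label{sec_amalgam}

\begin{proposition}\label{prop_amalgam}
Let $M_1, M_2$ be $K$-planes such that $M_0 = M_1 \cap M_2$ is a subplane of both. Then some $K$-plane contains $M_1$ and $M_2$ as subplanes, and it is countable if they are.
\end{proposition}

\begin{proof}
We make $A = M_1 \cup M_2$ into a linear space. For each line of $M_0$ we take the union of its extensions to $M_1$ and $M_2$. We keep all other lines of $M_1$ and $M_2$, and we join the remaining pairs of points by short lines. This is a linear space, since a point outside $M_0$ lies on at most one $M_0$-line, and a line which is not an $M_0$-line has at most one point in $M_0$. By Lemma~\ref{lemma_start} and Proposition~\ref{prop_completion}, it suffices to show that every loose quadrilateral $P$ of $A$ has two short diagonals.

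Since $M_1$ and $M_2$ are $K$-planes, $P$ is contained in neither of them. So $P$ has a side $s_1$ which is not an $M_2$-line and a side $s_2$ which is not an $M_1$-line. Then $s_i \subseteq M_i$, and $s_1 \cap s_2$ is the only point of $M_0$ on $s_i$. Each of the other sides $s_3, s_4$ joins a point of $M_1 - M_0$ to a point of $M_2 - M_0$, and so is an $M_0$-line. The diagonal through $s_1 \cap s_3$ and $s_2 \cap s_4$ also joins two such points. It is not an $M_0$-line, because $s_3$ is the only $M_0$-line through $s_1 \cap s_3$. So it is short. The same holds for the diagonal through $s_1 \cap s_4$ and $s_2 \cap s_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_amalgam}]
The first assertion is Proposition~\ref{prop_amalgam}. It has the following consequence. If $\varphi$ is an isomorphism between two subplanes of a countable $K$-plane $N$, then $\varphi$ extends to an embedding of $N$ into a countable $K$-plane containing $N$. To see this, amalgamate $N$ with a copy of itself along $\varphi$.

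We build a chain $(N_i : i < \omega)$ of countable $K$-planes, starting with the plane of Theorem~\ref{th_main}, together with a countable list of isomorphisms between subplanes. At stage $i$, for each pair of ordered quadrangles of $N_i$, we add to the list the isomorphism between the blocks they generate which maps the first to the second (Fact~\ref{fact_prime}). We then pass to $N_{i+1}$ by extending one map on the list so that its domain or its range contains $N_i$. By the usual bookkeeping, every map is extended in both directions infinitely often.

The union $N$ of the chain is a countable $K$-plane, and every map on the list has become a collineation of $N$. So the collineation group of $N$ is transitive on ordered quadrangles. Finally, $N$ is not a Moufang plane, since the conclusion of Fact~\ref{fact_harmonic} already fails in $N_0$.
\end{proof}

\end{document}
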